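\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sE}{\mathsf E}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Edge eigenvalues of kernel-based sensor fusion]{Optimal edge rates and the Tracy--Widom law for kernel-based sensor fusion of high dimensional noise}
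\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the leading eigenvalues of the nonparametric canonical correlation analysis (NCCA) and alternating diffusion (AD) matrices of two independent noise point clouds whose dimensions are comparable to the sample size $n$. For white Gaussian noise, Ding and Wu gave the convergence rate $n^{-1/9}$, and later $n^{-1/2}$ from the ninth eigenvalue on. We prove the optimal rate $n^{-2/3}$ for smooth kernels and for noise with independent, possibly non-Gaussian coordinates of unequal variances. We also show that each sensor creates at most one spurious outlier, and we find its exact threshold and location. Away from the thresholds, and if no variance is isolated, the edge eigenvalues are real with probability tending to one and have a joint Tracy--Widom limit.
\end{abstract}

\section{Introduction}

When two sensors record one system, one would like to extract the information that the recordings share. NCCA \cite{MWL} and AD \cite{LT} build a Markov matrix from each recording and use the leading spectrum of a product of the two. To decide whether a leading eigenvalue carries information, one must know how it behaves when both sensors record only noise. Ding and Wu \cite{DW1} posed this null problem in high dimension. This paper determines the location, the size of the fluctuations and the limit law of these eigenvalues.

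\subsection{The NCCA and AD matrices}
Sensor $k\in\{1,2\}$ records the columns $x_{k,1},\dots,x_{k,n}$ of $X_k\in\mathbb R^{p_k\times n}$. Given a kernel function $f_k$, put
\[
W_k(i,j)=f_k(\|x_{k,i}-x_{k,j}\|^2),\qquad D_k=\diag(W_k\one),\qquad A_k=D_k^{-1}W_k .
\]
The NCCA matrix is $A_1A_2^\top$ and the AD matrix is $A_1A_2$. Throughout, $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $n^2A_1A_2^\top$ or of $n^2A_1A_2$, ordered by decreasing real part. They need not be real. All statements hold for both matrices.

\subsection{Mathematical model}
Multiplying $f_k$ by a constant does not change $A_k$, so we normalize $f_k(2)=1$. Set
\[
\beta_k=-2f_k'(2),\qquad \varsigma_k=f_k(0)+2f_k'(2)-1,\qquad \theta_k=f_k''(2)-f_k'(2)^2 .
\]
Thus $\theta_k=(\log f_k)''(2)$.

\begin{assumption}\label{ass}
There is a constant $\tau>0$ such that the following hold for $k=1,2$.
\begin{enumerate}
\item[(i)] $X_k=p_k^{-1/2}\Sigma_k^{1/2}\Xi_k$ and $\tau\le c_k:=n/p_k\le\tau^{-1}$. The matrices $\Xi_1,\Xi_2$ are independent. The entries of $\Xi_k$ are i.i.d.\ copies of a fixed real variable $\xi_k$ with mean $0$, variance $1$ and all moments finite.
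\item[(ii)] $\Sigma_k$ is diagonal, $\tr\Sigma_k=p_k$ and $\tau\le\Sigma_k\le\tau^{-1}$. If $\pi_k$ is its empirical spectral distribution, the root $a_k\in(0,\|\Sigma_k\|^{-1})$ of $\int(\frac{a\sigma}{1-a\sigma})^2\pi_k(d\sigma)=c_k$ satisfies $a_k\|\Sigma_k\|\le1-\tau$.
\item[(iii)] $f_k$ is fixed and $C^4$ near $2$, with $\beta_k>0$ and $\varsigma_k>0$.
\end{enumerate}
\end{assumption}

Condition (ii) is the usual regularity of the right edge \cite{KY2}, and it holds for $\Sigma_k=I$. Distances are invariant under rotations, so for Gaussian noise it is no restriction that $\Sigma_k$ is diagonal. For the limit law we also exclude isolated variances. An $n$-dependent matrix with eigenvalues $t_1,\dots,t_N$ \emph{has no isolated eigenvalues} if
\begin{equation}\label{noiso}
\lim_{\eta\downarrow0}\,\liminf_{n\to\infty}\,\min_i\frac1N\sum_j\frac1{\eta+(t_i-t_j)^2}=\infty .
\end{equation}
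This holds for the identity. It also holds if there are boundedly many distinct eigenvalues, each with multiplicity of order $N$.

\subsection{Our contribution and earlier results}
El Karoui \cite{EK} showed that $W_k$ is close in norm to a finite rank perturbation of
\[
K_k=\varsigma_kI+\beta_kX_k^\top X_k .
\]
For white Gaussian noise and a $C^2$ kernel, the main theorem of \cite{DW1} states that $|\lambda_i-\lambda_+|\le Cn^{-1/9}$ for $3\le i\le L$, with probability $1-O(n^{-1/2})$. Here $L$ is fixed and $\lambda_+$ is the right edge of a free multiplicative convolution. That paper conjectures that $\lambda_2$ has the same limit, and that its results extend to other covariances and distributions. The best rate we know of is $n^{-1/2+\epsilon}$ \cite[Theorem 3.1]{DW2}. It is stated for all $i>8$, white Gaussian noise, the Gaussian kernel and $c_k$ away from $1$, and it relies on the local law of \cite{DJ}. The exponent $1/2$ is a natural barrier, because the nonlinear terms of the kernel and of the degree normalization have operator norm of order $n^{-1/2}$.

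We pass this barrier in three ways.
\begin{enumerate}
\item We prove the rate $n^{-2/3+\epsilon}$, with failure probability below any power of $n$, for every leading eigenvalue that is not an outlier. There is no condition on $\theta_k$ or on $|c_k-1|$.
\item We identify the outliers. Apart from $\lambda_1$ there are at most two, and there are none for Gaussian kernels. This settles the conjecture on $\lambda_2$. It also shows that the statement of \cite{DW1} needs a correction at $i=3$ for some kernels (Example \ref{ex}).
\item We prove the joint Tracy--Widom limit, which shows that the exponent $2/3$ is optimal.
\end{enumerate}
Our hypotheses are stronger than those of \cite{DW1} only for the kernel: we use four derivatives near $2$, and $f_k'(2)\ne0$.

Several ideas come from earlier work. Couillet and Benaych-Georges \cite{CB} observed that fluctuations of the norms can create an uninformative isolated eigenvalue of a single normalized kernel matrix. Related spikes of conjugate kernels are studied in \cite{CWKM}. Turning an eigenvalue problem for two independent matrices into one for a covariance matrix, by conditioning, is the approach of \cite{HPZ} to $F$ matrices. We use the determinant method for finite rank perturbations \cite{BGM,KY1} and cumulant expansions \cite{KKP,EKS}. Our random matrix inputs are the results of Yang \cite{Ya} and of Ding and Yang \cite{DY1,DY2} on separable covariance matrices. The main new ingredient is Proposition \ref{p:key}, which shows that the nonlinear terms act on the spectral edge much more weakly than their norm suggests.

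\subsection{Notation and organization}
The letters $c,C$ without a sensor index denote positive constants, and $\lesssim$, $\asymp$ have their usual meaning. Matrix norms are operator norms, $\circ$ is the Hadamard product, and $e=n^{-1/2}\one$. An event holds \emph{with high probability} (w.h.p.) if its probability is at least $1-n^{-D}$ for every fixed $D$ and large $n$. We write $Y\prec b$, or $Y=O_\prec(b)$, if $\|Y\|\le n^\epsilon b$ w.h.p.\ for every $\epsilon>0$.

Section \ref{s:back} collects background, and Section \ref{s:main} states the results. Section \ref{s:proof} derives them from three propositions, which are proved in the appendices. Section \ref{s:disc} lists what remains open.

\section{Background}\label{s:back}

\subsection{Macroscopic quantities}
For $0\le g<(c_k\beta_k\|\Sigma_k\|)^{-1}$ define
\[
R_k(g)=\varsigma_k+\beta_k\int\frac{\sigma\,\pi_k(d\sigma)}{1-c_k\beta_kg\sigma},\qquad b_k(g)=g^2R_k'(g).
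\]
The spectrum of $K_k$ is approximated by a shifted generalized Marchenko--Pastur law $\nu_k$, whose transform $g=\int(w-t)^{-1}\nu_k(dt)$ solves $w=1/g+R_k(g)$. The right edge $\mathfrak e_k$ of $\nu_k$ is the value of $w$ at $\mathfrak g_k=a_k/(c_k\beta_k)$, where $b_k=1$.

For $s>0$ let $g_k(s)$ be the unique solution of $gR_k(g)=s$, and put
\begin{equation}\label{Lambda}
w_k(s)=\frac{1+s}{g_k(s)},\qquad \Lambda(s)=\frac{s(1+s)}{g_1(s)g_2(s)}=R_1(g_1(s))\,w_2(s).
\end{equation}

\begin{lemma}\label{l:det}
The function $\log\Lambda$ is strictly convex in $\log s$ and has a unique minimizer $s_*$. The numbers $s_*$, $\Lambda(s_*)$ and $\Lambda''(s_*)$ are of order one. For $s\le s_*+c$ we have $g_k(s)\le\mathfrak g_k-c$ and $w_k(s)\ge\mathfrak e_k+c$. The right edge of $\nu_1\boxtimes\nu_2$ is $\Lambda(s_*)$.
\end{lemma}

The proof is in Appendix \ref{a:det}. The edge and its scale are
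\begin{equation}\label{edge}
\lambda_+=\Lambda(s_*),\qquad \omega=\big(\tfrac12\lambda_+^2\Lambda''(s_*)\big)^{1/3}.
\end{equation}

\subsection{Microscopic results}
Fix $k$. Let $Z_k=\sqrt{\beta_k}X_k$ and $\cQ=Z_kTZ_k^\top$, where $T$ is a deterministic symmetric matrix with $c\le T\le C$. Put
\[
\rho(y)=R_k(y)-\varsigma_k,\qquad \phi(m)=n^{-1}\tr(T^{-1}-m)^{-1}.
\]
For $u>0$ define $y\in(0,(c_k\beta_k\|\Sigma_k\|)^{-1})$, $m\in(0,\|T\|^{-1})$ and $\sE(u)$ by
\begin{equation}\label{sep}
y\rho(y)=u=m\phi(m),\qquad \sE(u)=u/(ym).
\end{equation}
As for $\Lambda$, the function $\log\sE$ is strictly convex in $\log u$. Let $E_+=\sE(u_+)$ be the minimum of $\sE$.

For $u\le u_+$, the numbers $-m$ and $-y$ are the functions $m_{1c}$ and $m_{2c}$ of \cite{Ya} at the point $\sE(u)$, with $A=c_k\beta_k\Sigma_k$ and $B=T$. The transform at $\sE(u)$ of the deterministic law of $T^{1/2}Z_k^\top Z_kT^{1/2}$ is $(1+u)/\sE(u)$. Hence this law has right edge $E_+$, and its density near the edge is asymptotic to $\pi^{-1}\omega_{\cQ}^{-3/2}(E_+-x)^{1/2}$, where $\omega_\cQ^3=E_+^2\sE''(u_+)/2$.

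We call $T$ \emph{regular} if $c_k\beta_k\|\Sigma_k\|y\le1-c$ and $\|T\|m\le1-c$ at $u=u_+$. Then $u_+$, $E_+$ and $\sE''(u_+)$ are of order one. Multiples of $I$ are regular by Assumption \ref{ass}(ii). Let $\mathsf A_1>\mathsf A_2>\cdots$ be the joint limit of the largest eigenvalues $\mu_i$ of an $n\times n$ GOE matrix with edge $2$, scaled as $n^{2/3}(\mu_i-2)$.

\begin{theorem}[\cite{Ya,DY1,DY2}]\label{t:sep}
The following hold uniformly over regular $T$.
\begin{enumerate}
\item[(a)] For fixed $i$, the $i$-th largest eigenvalue of $\cQ$ satisfies $\lambda_i(\cQ)=E_++O_\prec(n^{-2/3})$.
\item[(b)] Suppose $E_+\le1-n^{-2/3+\epsilon}$, and let $u<u_+$ solve $\sE(u)=1$. For deterministic unit vectors $v,v'$,
\[
\Big\langle v,\Big[\begin{pmatrix}T^{-1}&Z_k^\top\\Z_k&I\end{pmatrix}^{-1}-\begin{pmatrix}T^{-1}-m&0\\0&I-c_k\beta_ky\Sigma_k\end{pmatrix}^{-1}\Big]v'\Big\rangle\prec\frac{n^{-1/2}}{(1-E_+)^{1/4}} .
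\]
\item[(c)] For $w\in[\mathfrak e_k+c,C]$ we have $n^{-1}\tr(w-K_k)^{-1}=\int(w-t)^{-1}\nu_k(dt)+O_\prec(n^{-1})$. The same holds for any fixed number of derivatives in $w$.
\item[(d)] If $\Sigma_k$ and $T$ have no isolated eigenvalues, then $(n^{2/3}(\lambda_i(\cQ)-E_+)/\omega_\cQ)_{i\le L}$ converges in law to $(\mathsf A_i)_{i\le L}$.
\end{enumerate}
\end{theorem}

Part (a) is contained in \cite[Theorem 3.8]{Ya}. Part (b) is \cite[Theorem S.3.12]{DY1} at the spectral parameter $1$. Part (c) follows from the averaged law \cite[Theorem 3.6]{Ya} and Cauchy's formula. For Gaussian entries, (d) is the Tracy--Widom theorem of \cite[Section III]{DY2}, whose condition (A4) is \eqref{noiso}. It extends to general entries by \cite[Theorem 2.7 and Remark 2.10]{Ya}. None of these needs a vanishing third moment, because $\Sigma_k$ is diagonal.

\begin{theorem}[Kahan \cite{Ka}]\label{t:kahan}
Let $B$ be a Hermitian and $B'$ an arbitrary $N\times N$ matrix. Their eigenvalues can be paired so that paired eigenvalues differ by at most $(\log_2N+2.038)\|B-B'\|$.
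\end{theorem}

\section{Main results}\label{s:main}

\subsection{Convergence rates and outliers}
Let $\mathfrak s_k=\E\xi_k^3$ and $\mathfrak q_k=\E\xi_k^4$, so that $\mathfrak q_k-1-\mathfrak s_k^2\ge0$. Define
\begin{equation}\label{chi}
\chi_k(s)=c_kg_k(s)\int\sigma^2\Big(\mathfrak q_k-1-\mathfrak s_k^2+\frac{\mathfrak s_k^2}{1-c_k\beta_kg_k(s)\sigma}\Big)\pi_k(d\sigma).
\end{equation}
Call sensor $k$ \emph{supercritical} if $\theta_k\chi_k(s_*)>1$. In that case $\theta_k\chi_k(s)=1$ has a unique root $s_k\in(0,s_*)$, and we put $z_k=\Lambda(s_k)>\lambda_+$. Let $r\in\{0,1,2\}$ be the number of supercritical sensors, and list their $z_k$ as $z_{(1)}\ge\dots\ge z_{(r)}$.

\begin{theorem}[Optimal rate]\label{t:rate}
Under Assumption \ref{ass}, for every fixed $L$ we have $\lambda_1=n^2+O_\prec(n)$ and
\begin{align}
|\lambda_{1+j}-z_{(j)}|&\prec n^{-1/2},&&1\le j\le r,\\
|\lambda_i-\lambda_+|&\prec n^{-2/3},&&r+2\le i\le L.\label{rate}
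\end{align}
\end{theorem}

In particular, \eqref{rate} always holds for $4\le i\le L$, even at the thresholds. For a Gaussian kernel of any bandwidth we have $\theta_k=0$. Then \eqref{rate} holds for $2\le i\le L$, whatever the law of the noise.

\begin{example}\label{ex}
Take white Gaussian noise, $p_1=p_2=n$ and $f_1(t)=f_2(t)=(1+\exp(12-6t))/2$. This kernel is smooth, decreasing and positive definite, with $\beta=6$, $\theta=9$ and $\varsigma>0$. At $s=s_*$ write $g=g_k(s)$ and $y=\beta g/(1-\beta g)$. Then $s=\varsigma g+y>y$ and $b_k=y^2$. Equation \eqref{crit} below gives $y^2=s/(1+2s)>y/(1+2y)$, so $y>1/2$. Therefore
\[
\theta\chi_k(s_*)=2\theta g=3y/(1+y)>1 .
\]
Hence $r=2$, and both $\lambda_2$ and $\lambda_3$ converge to a point strictly above $\lambda_+$.

So the main theorem of \cite{DW1} fails at $i=3$ for this kernel. Its proof treats the matrix $\psi\psi^\top$, with $\psi(i)=\|x_i\|^2-1$, as being of order $n^{-1/2}$. In fact its norm is of order one.
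\end{example}

\subsection{The limit law}
Let $\ell_1\ge\dots\ge\ell_n>0$ be the eigenvalues of $K_1K_2$.

\begin{theorem}[Tracy--Widom law]\label{t:tw}
Suppose Assumption \ref{ass} holds and $|\theta_k\chi_k(s_*)-1|\ge\tau$ for $k=1,2$. Fix $L$. Then
\begin{equation}\label{stick}
|\lambda_{1+r+i}-\ell_i|\prec n^{-5/6},\qquad1\le i\le L.
\end{equation}
Suppose also that $\Sigma_1$ and $\Sigma_2$ have no isolated eigenvalues. Then $\lambda_{r+2},\dots,\lambda_{r+L+1}$ are real and simple with probability tending to one, and
\[
\Big(\frac{n^{2/3}}{\omega}\,(\lambda_{1+r+i}-\lambda_+)\Big)_{i\le L}\Longrightarrow(\mathsf A_i)_{i\le L}.
\]
\end{theorem}

The constants $\lambda_+$ and $\omega$ do not depend on the laws of $\xi_1,\xi_2$. The outlier thresholds do, through the third and fourth moments.

\subsection{Proof strategy}
After the trivial eigenvalue is removed, $nA_k$ becomes the compression to $e^\perp$ of $K_k+\theta_k\psi_k\psi_k^\top+E_k$. Here $\psi_k(i)=\|x_{k,i}\|^2-1$, and $E_k$ is a nonsymmetric matrix of norm $O_\prec(n^{-1/2})$. Conditioning on $X_2$ reduces the product $K_1K_2$ to a separable covariance matrix.

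The main task is to control $E_k$, which depends on the same data as the eigenvectors. A moment computation shows that, between the spectral subspaces at distances $t$ and $t'$ from the edge, it has norm $O_\prec((tt')^{3/4})$. At $t=t'=n^{-2/3}$ this is $n^{-1}$. We then locate the outliers with a $4\times4$ determinant. The edge eigenvalues are found by applying Kahan's theorem to a resolvent, which magnifies the edge.

\subsection{A statistical application}
Theorem \ref{t:tw} gives an independence test with an exact asymptotic level, based on the gap ratio of Onatski \cite{On}.

\begin{corollary}
Under all hypotheses of Theorem \ref{t:tw},
\[
\frac{\re(\lambda_{r+2}-\lambda_{r+3})}{\re(\lambda_{r+3}-\lambda_{r+4})}\Longrightarrow\frac{\mathsf A_1-\mathsf A_2}{\mathsf A_2-\mathsf A_3}.
\]
\end{corollary}

This follows from the continuous mapping theorem. For Gaussian kernels $r=0$, so calibrating the test requires no knowledge of $\Sigma_k$ or of the law of the noise.

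\section{Proofs of the main theorems}\label{s:proof}

\subsection{Three propositions}
For $d=2,3$ let $S_k^{(d)}$ be the $n\times n$ matrix with zero diagonal and off-diagonal entries
\[
S_k^{(d)}(i,j)=\sum_{\mu_1,\dots,\mu_d\text{ distinct}}\ \prod_{l=1}^dX_k(\mu_l,i)X_k(\mu_l,j).
\]

\begin{definition}
A random matrix is \emph{$k$-admissible} if it is a linear combination, with boundedly many terms and bounded coefficients, of matrices of the following types:
\begin{enumerate}
\item[(N1)] matrices of norm $O_\prec(n^{-1})$;
\item[(N2)] $uv^\top$ and $vu^\top$, where $u\in\{e,\psi_k\}$ and $\|v\|\prec n^{-1/2}$;
\item[(N3)] $\diag\psi_k$, $(\diag\psi_k)K_k$ and $K_k\diag\psi_k$;
\item[(N4)] $S_k^{(2)}$.
\end{enumerate}
\end{definition}

\begin{proposition}[Appendix \ref{a:red}]\label{p:red}
Admissible matrices have norm $O_\prec(n^{-1/2})$. We have $\lambda_1=n^2+O_\prec(n)$. There are $k$-admissible matrices $E_k$ such that, w.h.p., $\lambda_2,\dots,\lambda_n$ are the eigenvalues of $M_1M_2$, where $M_k$ is the compression of $K_k+\theta_k\psi_k\psi_k^\top+E_k$ to $e^\perp$.
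\end{proposition}

\begin{proposition}[Appendix \ref{a:lin}]\label{p:lin}
For fixed $i$ we have $\ell_i=\lambda_++O_\prec(n^{-2/3})$. If $\Sigma_1$ and $\Sigma_2$ have no isolated eigenvalues, then $(n^{2/3}(\ell_i-\lambda_+)/\omega)_{i\le L}\Rightarrow(\mathsf A_i)_{i\le L}$.
\end{proposition}

On $\mathbb R^n\oplus\mathbb R^n$ put $\cK=\diag(K_1,K_2)$, $\cE=\diag(E_1,E_2)$ and
\[
J=\begin{pmatrix}0&I\\I&0\end{pmatrix},\qquad H=\begin{pmatrix}0&K_1^{1/2}K_2^{1/2}\\K_2^{1/2}K_1^{1/2}&0\end{pmatrix}.
\]
The eigenvalues of $H$ are $\pm\sqrt{\ell_i}$, and $\cK^{-1/2}J\cK^{-1/2}=H^{-1}$. Therefore
\begin{equation}\label{cG}
\cG(\zeta):=(\zeta J-\cK)^{-1}=\cK^{-1/2}H(\zeta-H)^{-1}\cK^{-1/2}.
\end{equation}
Let $U$ be the $2n\times4$ matrix with columns $e\oplus0$, $0\oplus e$, $\psi_1\oplus0$, $0\oplus\psi_2$. Put $\Gamma_n=U^\top\cG U$. The matrices $\cK^{\pm1}$, $H^{\pm1}$ and $U$ are bounded w.h.p.

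Let $\zeta_+=\sqrt{\lambda_+}$. For $\zeta>\zeta_+$ let $s=s(\zeta)<s_*$ solve $\Lambda(s)=\zeta^2$. Write $g_k=g_k(s)$ and $R_k=R_k(g_k)$, and define
\[
\Pi_0=\begin{pmatrix}-R_1&\zeta\\\zeta&-R_2\end{pmatrix}^{-1},\qquad\Gamma(\zeta)=\diag\big(\Pi_0,\chi_1(s),\chi_2(s)\big).
\]
Since $\zeta^2-R_1R_2=R_1R_2/s$, the diagonal entries of $\Pi_0$ are $g_1$ and $g_2$. For bounded $\zeta$, both $\Pi_0$ and $\Pi_0^{-1}$ are bounded.

\begin{proposition}[Appendix \ref{a:key}]\label{p:key}
Fix $\epsilon>0$. Simultaneously for all $\kappa,\kappa'\in[n^{-2/3+\epsilon},C]$, with $\zeta=\zeta_++\kappa$ and $\zeta'=\zeta_++\kappa'$,
\begin{gather}
\|\Gamma_n(\zeta)-\Gamma(\zeta)\|\prec n^{-1/2}\kappa^{-1/4},\qquad\|\cG(\zeta)U\|\prec\kappa^{-1/4},\label{key1}\\
\|\cG(\zeta)\,\cE\,\cG(\zeta')\|\prec(\kappa\kappa')^{-1/4}.\label{key2}
\end{gather}
\end{proposition}

\subsection{Proof of Theorem \ref{t:rate}}
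Let $\mathcal P(\zeta)=\zeta J-\diag(M_1,M_2)$, acting on $e^\perp\oplus e^\perp$. Its determinant is $\det(M_1M_2-\zeta^2)$. We call the zeros of this determinant \emph{roots}. They are the numbers $\pm\sqrt{\lambda_i}$ for $i\ge2$, and they are bounded w.h.p. Put
\[
\cG_\cE=(\zeta J-\cK-\cE)^{-1},\qquad\Gamma_\cE=U^\top\cG_\cE U,
\]
and let $I_0=\diag(0,0,1,1)$ and $\Theta=\diag(1,1,\theta_1,\theta_2)$. The compression is obtained by subtracting $t\diag(ee^\top,ee^\top)$ and letting $t\to\infty$. So the determinant and Woodbury identities give
\begin{align}
\det\mathcal P&=\det(\zeta J-\cK-\cE)\,\det(I_0-\Theta\Gamma_\cE),\label{det}\\
\mathcal P^{-1}&=\cG_\cE+\cG_\cE UF_\cE U^\top\cG_\cE,\qquad F_\cE=(I_0-\Theta\Gamma_\cE)^{-1}\Theta,\label{wood}
\end{align}
where $\mathcal P^{-1}$ is extended by zero.

Fix a small $\epsilon>0$. For supercritical $k$ let $\zeta_k=\sqrt{z_k}$. Choose $\kappa_0\in n^{-2/3+\epsilon}\cdot\{1,8,64\}$ such that no $\zeta_k-\zeta_+$ lies in $[\kappa_0/2,2\kappa_0]$. For complex $\zeta$ write $\kappa=|\zeta-\zeta_+|$. With a large constant $C_0$, define
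\begin{align*}
\mathcal D&=\{\kappa_0\le\kappa\le C_0,\ \re\zeta\ge\zeta_+-\kappa_0/2\},\\
\mathcal S&=\{\kappa_0/2\le\kappa\le2C_0,\ |\arg(\zeta-\zeta_+)|\le3\pi/4\}.
\end{align*}
On $\mathcal D$ we have $|\arg(\zeta-\zeta_+)|\le2\pi/3$. All statements below hold w.h.p. In particular $\|H\|\le\zeta_++o(\kappa_0)$ by Proposition \ref{p:lin}.

\smallskip
\emph{Step 1: the effect of $\cE$.}
Let $\wt\cE=\cK^{-1/2}\cE\cK^{-1/2}$, $\wt U=\cK^{-1/2}U$, $\wt\cG=H(\zeta-H)^{-1}$ and $\wt\cG_\cE=\cK^{1/2}\cG_\cE\cK^{1/2}$. For $\zeta\in\mathcal S$ put $\Upsilon=(|\zeta_+-H|+\kappa)^{-1}$. Then $|\wt\cG|\asymp\Upsilon$ as functions of $H$.

For $t=2^j\kappa$ let $P_t$ be the spectral projection of $\Upsilon^{-1}$ on $[t,2t)$. On its range, $|\wt\cG(\zeta_++t)|\asymp t^{-1}$. Propositions \ref{p:red} and \ref{p:key} thus give
\[
\|P_t\wt\cE P_{t'}\|\prec\min\{n^{-1/2},(tt')^{3/4}\},\qquad\|P_t\wt U\|\prec t^{3/4}.
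\]
The minimum is at most $n^{-1/6}(tt')^{1/2}$, and also at most $n^{-1/3}(tt')^{1/4}$. Summing over the $O(\log n)$ scales, we get
\begin{equation}\label{rel}
\|\Upsilon^{1/2}\wt\cE\Upsilon^{1/2}\|\prec n^{-1/6},\qquad\|\Upsilon^{1/4}\wt\cE\Upsilon^{1/4}\|\prec\varepsilon_\kappa,\qquad\|\Upsilon^{3/4}\wt U\|\prec1,
\end{equation}
where $\varepsilon_\kappa=\min\{n^{-1/3},(n\kappa)^{-1/2}\}\lesssim n^{-\epsilon/2}\kappa^{1/2}$.

By the first bound and a Neumann series, $\cG_\cE$ exists on $\mathcal S$ and $\|\Upsilon^{-1/2}\wt\cG_\cE\Upsilon^{-1/2}\|\le C$. Moreover,
\[
\wt\cG_\cE-\wt\cG=\wt\cG\wt\cE\wt\cG+\wt\cG\wt\cE\wt\cG_\cE\wt\cE\wt\cG .
\]
This has the form $\Upsilon^{3/4}B\Upsilon^{3/4}$ with $\|B\|\prec\varepsilon_\kappa+\varepsilon_\kappa^2\kappa^{-1/2}\lesssim\varepsilon_\kappa$. Therefore
\begin{equation}\label{step1}
\|\wt\cG_\cE-\wt\cG\|\prec n^{-1/6}\kappa^{-1},\quad\|(\wt\cG_\cE-\wt\cG)\wt U\|\prec\varepsilon_\kappa\kappa^{-3/4},\quad\|\Gamma_\cE-\Gamma_n\|\prec\varepsilon_\kappa .
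\end{equation}
The same bounds hold for the transposes. We also have $\|\wt\cG\wt U\|\prec\kappa^{-1/4}$ on $\mathcal S$.

\smallskip
\emph{Step 2: roots in $\mathcal D$ near the real axis.}
Let $\delta>0$ be a small constant. By Lemma \ref{l:det}, $s(\zeta)$ and $\Gamma(\zeta)$ extend analytically to $\mathcal S\cap\{|\im\zeta|\le2\delta\}$. On this set
\[
|s_*-s|\asymp\kappa^{1/2},\qquad|\arg(s_*-s)|\le2\pi/5,\qquad|\im s|\lesssim\sqrt\delta .
\]
Compare $\zeta$ with the real point $\zeta'=\zeta_++\kappa$, using $\cG(\zeta)-\cG(\zeta')=(\zeta'-\zeta)\cG(\zeta)J\cG(\zeta')$. This gives $\|\Gamma_n-\Gamma\|\prec\kappa^{1/2}$ on the same set. On the real axis, \eqref{key1} is better by the factor $(n\kappa^{3/2})^{-1/2}$.

Let $\zeta\in\mathcal D$ with $|\im\zeta|\le\delta$. Apply the two-constants theorem on the part of this set where the distance to $\zeta_+$ lies in $(\kappa/2,2\kappa)$, slit along the real axis. Together with \eqref{step1}, this yields
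\begin{equation}\label{twoc}
\|\Gamma_\cE-\Gamma\|\prec\kappa^{1/2}(n\kappa^{3/2})^{-\varpi/2}+\varepsilon_\kappa .
\end{equation}
Here $\varpi\ge\max\{c,1-C|\im\zeta|/\kappa\}$ is the harmonic measure of the slit. In particular, $\|\Gamma_\cE-\Gamma\|\le n^{-a}\kappa^{1/2}$ for some $a=a(\epsilon)>0$.

Next we bound $|1-\theta_k\chi_k(s)|$ from below. If $\theta_k\chi_k(s_*)\le1/2$, it is at least $1/4$. Otherwise \eqref{chi} shows that $\theta_k\chi_k'\asymp1$ on the real range of $s$. For small $\delta$, the difference quotients of $\theta_k\chi_k$ then have modulus of order one and small argument. There are two cases.
\begin{itemize}
\item If $k$ is not supercritical, then $\re(1-\theta_k\chi_k(s))\gtrsim|s_*-s|\asymp\kappa^{1/2}$.
\item If $k$ is supercritical, then $|1-\theta_k\chi_k(s)|\gtrsim|s-s_k|$, while $|\zeta-\zeta_k|\lesssim|s-s_k|(\kappa^{1/2}+|s-s_k|)$.
\end{itemize}
Hence
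\begin{equation}\label{inv}
\|(I_0-\Theta\Gamma)^{-1}\|\lesssim\kappa^{-1/2}+\sum_{k\text{ supercritical}}\frac{\kappa^{1/2}}{|\zeta-\zeta_k|}.
\end{equation}

It follows that $\|(I_0-\Theta\Gamma)^{-1}\Theta(\Gamma_\cE-\Gamma)\|<1$ unless $|\zeta-\zeta_k|\le Cn^{-a}\kappa$ for some $k$. In that exceptional region $\varpi=1-O(n^{-a})$, so \eqref{twoc} improves to $O_\prec((n\kappa)^{-1/2})$. The inequality therefore holds outside the discs
\begin{equation}\label{discs}
|\zeta-\zeta_k|\le\min\{Cn^{-a}(\zeta_k-\zeta_+),\,n^{-1/2+\epsilon}\}.
\end{equation}
By the choice of $\kappa_0$, each disc lies inside $\mathcal D$ or is disjoint from it. Let $r_0\le r$ be the number of discs inside $\mathcal D$.

Deform $\Gamma$ linearly into $\Gamma_\cE$ and apply the argument principle to \eqref{det}. This part of $\mathcal D$ contains exactly $r_0$ roots. Each of the $r_0$ discs contains one, except that the union of two overlapping discs contains two.

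\smallskip
\emph{Step 3: no roots in $\mathcal D$ with $|\im\zeta|\ge\delta$.}
Consider the entries of $\Gamma_n$ outside its three diagonal blocks. They are bounded at distance at least $\delta/2$ from $[-\zeta_+,\zeta_+]$, and they are $O_\prec(n^{-1/2})$ on a real segment. By the two-constants theorem they are $o(1)$ in the present region. By \eqref{step1}, it remains to bound the three diagonal blocks of $I_0-\Theta\Gamma_n$ from below.

For real $h$ we have $\im\frac{\zeta h}{\zeta-h}=-h^2\im\zeta/|\zeta-h|^2$. So by \eqref{cG} the matrix $\im(\zeta\cG)$ is definite, with eigenvalues bounded away from $0$. The $2\times2$ block therefore has a bounded inverse.

The other two diagonal entries of $\Gamma_n$ are $\psi_k^\top(\zeta^2K_{3-k}^{-1}-K_k)^{-1}\psi_k$. Each has the form $\chi=\int(\zeta^2-x)^{-1}\varrho(dx)$ with a positive measure $\varrho$ on $[0,\ell_1]$. Hence $|\im\chi|\gtrsim|\chi|$, which implies $|1-\theta_k\chi|\gtrsim1$. So \eqref{det} does not vanish in this region.

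\smallskip
\emph{Step 4: roots near the edge.}
Evaluate all matrices at $\zeta_0=\zeta_++\kappa_0$. By \eqref{wood},
\[
\mathcal T:=\cK^{1/2}\mathcal P^{-1}J\cK^{-1/2}=\big(\wt\cG_\cE+\wt\cG_\cE\wt UF_\cE\wt U^\top\wt\cG_\cE\big)H^{-1}.
\]
The space $e^\perp\oplus e^\perp$ is invariant under $J$. So the eigenvalues of $\mathcal T$ are the numbers $1/(\zeta_0-\zeta)$, with $\zeta$ running over the roots, together with two zeros.

The matrix $F=(I_0-\Theta\Gamma)^{-1}\Theta$ is real symmetric. By \eqref{inv}, \eqref{key1} and \eqref{step1},
\[
\|F\|\lesssim\kappa_0^{-1/2},\qquad\|F_\cE-F\|\prec n^{-1/3}\kappa_0^{-1}\le n^{-\epsilon/2}\kappa_0^{-1/2}.
\]
Also $\wt\cG H^{-1}=(\zeta_0-H)^{-1}=\zeta_0^{-1}(\wt\cG+I)$ and $\|\wt\cG\wt U\|\prec\kappa_0^{-1/4}$. Using \eqref{step1} again, we obtain
\begin{equation}\label{T}
\mathcal T=(\zeta_0-H)^{-1}+\zeta_0^{-1}\wt\cG\wt UF\wt U^\top\wt\cG+O_\prec(n^{-\epsilon/2}\kappa_0^{-1}).
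\end{equation}

The first two terms are symmetric, and the second has rank at most $4$. The largest $L+8$ eigenvalues of the first are $(1+o(1))/\kappa_0$, by Proposition \ref{p:lin}. By interlacing and Theorem \ref{t:kahan}, at least $L$ eigenvalues of $\mathcal T$ are $(1+o(1))/\kappa_0$. So at least $L$ roots lie within $o(\kappa_0)$ of $\zeta_+$.

\smallskip
\emph{Conclusion.}
By Steps 2 and 3, a root with $\re\zeta\ge\zeta_+-\kappa_0/2$ is either one of the $r_0$ roots in \eqref{discs}, or it satisfies $|\zeta-\zeta_+|<\kappa_0$. Every other root with $\re\zeta\ge0$ has $\re\zeta^2\le(\zeta_+-\kappa_0/2)^2$.

Hence $\lambda_{1+j}=z_{(j)}+O(n^{-1/2+\epsilon})$ for $j\le r_0$. By Step 4, the next $L$ eigenvalues lie within $C\kappa_0$ of $\lambda_+$. For $r_0<j\le r$ we also have $|z_{(j)}-\lambda_+|\le C\kappa_0$. Since $\epsilon$ is arbitrary, the theorem follows. \qed

\subsection{Proof of Theorem \ref{t:tw}}
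Now $r_0=r$ and $\|F_\cE\|\le C$. The finite rank part of $\mathcal T$ is then $O_\prec(\kappa_0^{-1/2})$, and \eqref{step1} gives
\[
\mathcal T=(\zeta_0-H)^{-1}+O_\prec(n^{-1/6}\kappa_0^{-1}).
\]
Pair the eigenvalues of these two matrices by Theorem \ref{t:kahan}. Every root with $|\zeta-\zeta_+|<\kappa_0$ is paired with some $\sqrt{\ell_j}$ at distance $O_\prec(n^{-1/6}\kappa_0)$. Conversely, each of $\sqrt{\ell_1},\dots,\sqrt{\ell_L}$ is paired with such a root. Ordering by real part gives \eqref{stick}.

The convergence in law follows from \eqref{stick} and Proposition \ref{p:lin}. Finally, non-real eigenvalues of a real matrix come in conjugate pairs. So if $\lambda_{1+r+i}$ is non-real or multiple, it has the same real part as one of its neighbours. By \eqref{stick}, applied with $L+1$, two of $\ell_1,\dots,\ell_{L+1}$ then differ by $O_\prec(n^{-5/6})$. This has probability tending to zero, since the $\mathsf A_i$ are almost surely distinct. \qed

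\section{Discussion}\label{s:disc}

We have found the null behaviour of the leading NCCA and AD eigenvalues at the optimal scale. At a threshold $\theta_k\chi_k(s_*)=1$ we obtain the rate $n^{-2/3}$, but not the limit law, which we expect to be a critical law of the type found in \cite{BBP}. Condition \eqref{noiso} enters only through Theorem \ref{t:sep}(d).

We do not improve the bound of \cite{DW2} in the bulk. We also do not treat kernels that are only $C^2$, non-Gaussian noise with dependent coordinates, singular values, or more than two sensors.

\appendix

\section{Proof of Lemma \ref{l:det}}\label{a:det}

The power series of $gR_k(g)$ has nonnegative coefficients. Hence $\log s$ is convex and increasing in $\log g_k$, and so $-\log g_k$ is convex in $\log s$. It follows that the second derivative of $\log\Lambda$ in $\log s$ is at least $s/(1+s)^2$. The first derivative is
\[
1+\frac s{1+s}-\frac s{s+b_1}-\frac s{s+b_2},\qquad b_k=b_k(g_k(s)).
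\]
It is negative for $s\le c$, because $b_k=O(s^2)$ there. Also $\Lambda\to\infty$ as $s\to\infty$. So there is a unique minimizer $s_*\gtrsim1$, and at $s=s_*$
\begin{equation}\label{crit}
\frac s{s+b_1}-\frac s{1+s}=\frac{b_2}{s+b_2}.
\end{equation}
The same holds with the indices exchanged. Thus $b_k<1$, that is, $g_k(s_*)<\mathfrak g_k$. By Assumption \ref{ass}(ii) this gives $s_*\lesssim1$.

Now $b_k\gtrsim1$, so \eqref{crit} gives $b_k\le1-c$. The function $b_k$ has bounded derivative on $[0,\mathfrak g_k]$, so $g_k(s_*)\le\mathfrak g_k-c$. Since $w_k=1/g_k+R_k(g_k)$ has derivative $(b_k-1)/g_k^2$ in $g_k$, we get $w_k\ge\mathfrak e_k+c$.

Finally, $w_k$ is the inverse function of $w\mapsto\int t(w-t)^{-1}\nu_k(dt)$. The $S$-transform is multiplicative, so the corresponding inverse function for $\nu_1\boxtimes\nu_2$ is $\frac s{1+s}w_1w_2=\Lambda$. The transform of $\nu_1\boxtimes\nu_2$ therefore continues analytically along $(\Lambda(s_*),\infty)$, and it has a square root singularity at $\Lambda(s_*)$. By Pringsheim's theorem this point is the right edge. \qed

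\section{The linear model and proof of Proposition \ref{p:lin}}\label{a:lin}

\subsection{Reduction to a separable matrix}
Condition on $X_2$. We work on the high probability event where $\|K_2\|\le\mathfrak e_2+o(1)$ and Theorem \ref{t:sep}(c) holds. By \eqref{Lambda} and Lemma \ref{l:det}, $\lambda_+\ge\varsigma_1(\mathfrak e_2+c)$. So for $z\in[\lambda_+-c,C]$ the matrix
\[
T(z)=(zK_2^{-1}-\varsigma_1)^{-1}
\]
satisfies $c\le T(z)\le C$. Put $\cQ(z)=Z_1T(z)Z_1^\top$. Since $K_1-zK_2^{-1}=Z_1^\top Z_1-T(z)^{-1}$, Sylvester's law of inertia gives
\begin{equation}\label{inertia}
\ell_i>z\iff\lambda_i(\cQ(z))>1 .
\end{equation}
We use \eqref{sep} with $k=1$ and $T=T(z)$, and write $\sE(u,z)$ and $E_+(z)$.

\emph{$T(z)$ is regular.} Let $b=y^2\rho'(y)$ and $b'=m^2\phi'(m)$. The equation $\partial_u\sE=0$ reads $\frac u{u+b}+\frac u{u+b'}=1$, that is,
\begin{equation}\label{bb}
bb'=u^2 .
\end{equation}
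Jensen's inequality gives $b'\ge u^2$ and $b\ge c_1u^2$. Hence $b\le1$ and $b'\le1/c_1$. The first bound means $y\le\mathfrak g_1$, which is the first regularity condition.

For the second condition, suppose $m\|T\|\ge1/2$ and let $w=z/(\varsigma_1+m)>\|K_2\|$. Then $b'\gtrsim n^{-1}\tr(w-K_2)^{-2}$. This quantity decreases in $w$. At $w=\mathfrak e_2+\eta$ it is $\gtrsim\eta^{-1/2}$ for fixed small $\eta$, by Theorem \ref{t:sep}(c) and the square root edge of $\nu_2$. So $b'\le1/c_1$ forces $w\ge\mathfrak e_2+c$, which means $m\|T\|\le1-c$.

Consequently $E_+(z)$ is smooth with bounded derivatives. The function $\phi$ is homogeneous of degree $-1$ in $(z,\varsigma_1+m)$. Differentiating \eqref{sep} in $z$ therefore gives
\begin{equation}\label{dz}
z\,\partial_z\log\sE=\frac{z\,\partial_z\phi}{\phi+m\phi'}=-\frac{\phi+(\varsigma_1+m)\phi'}{\phi+m\phi'}\le-1 .
\end{equation}
In particular $-E_+'(z)\asymp1$.

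\emph{The edge and its scale.} Let $\hat w(s)>\|K_2\|$ solve $n^{-1}\tr K_2(\hat w-K_2)^{-1}=s$, and put $\hat\Lambda(s)=R_1(g_1(s))\hat w(s)$. By Theorem \ref{t:sep}(c) and Lemma \ref{l:det}, $\hat\Lambda-\Lambda=O_\prec(n^{-1})$ in $C^3([c,s_*+c])$. So $\hat\Lambda$ has a critical point $\hat s_*=s_*+O_\prec(n^{-1})$, with value $\hat\lambda=\lambda_++O_\prec(n^{-1})$.

Take $y=g_1(s)$, $m=\rho(y)$ and $z=\hat\Lambda(s)$. Then $\phi(m)=s/R_1(y)=y$. Hence, with $u(s)=y\rho(y)$,
\begin{equation}\label{level}
\sE(u(s),\hat\Lambda(s))=1 .
\end{equation}
Differentiating \eqref{level} shows that $\partial_u\sE$ has the sign of $\hat\Lambda'$. So $E_+(\hat\lambda)=1$, and $s<\hat s_*$ corresponds to $u<u_+$. Now \eqref{inertia} at $z=\hat\lambda\pm n^{-2/3+\epsilon}$ and Theorem \ref{t:sep}(a) prove that $\ell_i=\lambda_++O_\prec(n^{-2/3})$.

At $\hat s_*$, equation \eqref{bb} says $\rho'\phi'=1$. So \eqref{dz} becomes
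\[
\hat\lambda\,|E_+'(\hat\lambda)|=\frac{y\rho'+R_1}{y\rho'+\rho}=\frac1{u'(\hat s_*)} .
\]
Differentiating \eqref{level} twice gives $\partial_u^2\sE\cdot u'(\hat s_*)^2=|E_+'(\hat\lambda)|\,\hat\Lambda''(\hat s_*)$. Together these yield
\begin{equation}\label{scale}
\omega_{\cQ(\hat\lambda)}=|E_+'(\hat\lambda)|\,\big(\omega+O_\prec(n^{-1})\big).
\end{equation}

\subsection{The joint limit law}
Relation \eqref{inertia} involves a different matrix for each $z$, so we first compare these matrices. Let $\mathcal A(z)=\cQ(z)-E_+(z)$. Write $\mathcal A_0$ and $\mathcal A_0'$ for its value and derivative at $\hat\lambda$. The second derivative is bounded w.h.p., and $\mathcal A(\hat\lambda\pm n^{-1/3})\le n^{-2/3+\epsilon}$ by Theorem \ref{t:sep}(a). Taylor's formula gives the matrix inequalities
\[
\pm n^{-1/3}\mathcal A_0'\le2n^{-2/3+\epsilon}-\mathcal A_0 .
\]
For fixed $x$ and $z=\hat\lambda+\omega xn^{-2/3}$, it follows that $\mathcal A(z)$ lies between the two matrices
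\[
\mathcal A_0\pm\Big(\omega|x|n^{-1/3}(2n^{-2/3+\epsilon}-\mathcal A_0)+Cn^{-4/3}\Big).
\]
Hence $\lambda_i(\mathcal A(z))=\lambda_i(\mathcal A_0)+O_\prec(n^{-1})$. By \eqref{inertia} and \eqref{scale}, the event $\ell_i\le z$ is thus the event
\[
n^{2/3}\lambda_i(\mathcal A_0)/\omega_{\cQ(\hat\lambda)}\le x+O_\prec(n^{-1/3}).
\]
Theorem \ref{t:sep}(d) now gives the joint limit, provided $T(\hat\lambda)$ satisfies \eqref{noiso}. Its eigenvalues are a Lipschitz image of those of $K_2$, so it is enough to check \eqref{noiso} for $K_2$.

We may pass to a subsequence along which $c_2$ and $\pi_2$ converge. Let $\pi$ and $\nu$ be the limits of $\pi_2$ and $\nu_2$. We may also realize $\Xi_2$ as a corner of one infinite array, and argue almost surely. By compactness, for bounded matrices whose spectral distributions converge to a measure $\varrho$, condition \eqref{noiso} is equivalent to the following two properties:
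\begin{enumerate}
\item[(P1)] the maximal distance of an eigenvalue from $\supp\varrho$ tends to $0$;
\item[(P2)] $\int(x-t)^{-2}\varrho(dt)=\infty$ for every $x\in\supp\varrho$.
\end{enumerate}
By hypothesis they hold for $\Sigma_2$ and $\pi$.

By (P1) for $\Sigma_2$ and the description of the support in \cite{SC}, a compact interval outside $\supp\nu$ and to the right of $\varsigma_2$ lies outside $\supp\nu_2$ for large $n$. By \cite[Theorem 1.1]{BS}, it then almost surely contains no eigenvalue of $K_2$ for large $n$. If $\lim c_2\ge1$, then $\varsigma_2\in\supp\nu$. If $\lim c_2<1$, then $K_2\ge\varsigma_2+c$ by the Bai--Yin theorem. This proves (P1) for $K_2$.

For (P2), let $g$ be the transform of $\nu$, and suppose $\int(x-t)^{-2}\nu(dt)<\infty$. As $\eta\downarrow0$, $g=g(x+i\eta)$ has a real limit $g_0$, and $g_0\neq0$ by the equation for $g$. The imaginary part of this equation reads
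\[
\frac\eta{-\im g}=\frac1{|g|^2}-c_2\beta_2^2\int\frac{\sigma^2\pi(d\sigma)}{|1-c_2\beta_2g\sigma|^2},
\]
and the left side has a positive limit. By Fatou's lemma and (P2) for $\pi$, we get $(c_2\beta_2g_0)^{-1}\notin\supp\pi$. So $1/g+R_2(g)$ is analytic at $g_0$, with negative derivative. Its local inverse continues $g$ through $x$ with real values on the real axis. Hence $x\notin\supp\nu$. This proves (P2) and Proposition \ref{p:lin}. \qed

\subsection{A joint local law}
Let $\mathcal Z=\diag(Z_1,Z_2)$ and
\begin{equation}\label{G}
G=\begin{pmatrix}\zeta J-\diag(\varsigma_1I,\varsigma_2I)&\mathcal Z^\top\\\mathcal Z&I\end{pmatrix}^{-1}=\begin{pmatrix}\cG&-\cG\mathcal Z^\top\\-\mathcal Z\cG&I+\mathcal Z\cG\mathcal Z^\top\end{pmatrix}.
\end{equation}
We call the first $2n$ coordinates \emph{sample} coordinates and the others \emph{feature} coordinates. Put
\[
\Pi=(\Pi_0\otimes I_n)\oplus(I-c_1\beta_1g_1\Sigma_1)^{-1}\oplus(I-c_2\beta_2g_2\Sigma_2)^{-1}.
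\]

\begin{lemma}\label{l:ll}
Let $\zeta=\zeta_++\kappa$ with $\kappa\in[n^{-2/3+\epsilon},C]$. For deterministic unit vectors $v,v'$,
\[
\langle v,(G-\Pi)v'\rangle\prec\Psi:=n^{-1/2}\kappa^{-1/4}.
\]
\end{lemma}

\begin{proof}
Let $z=\zeta^2$, and group the coordinates by sensor. The diagonal blocks of $G^{-1}$ are
\[
\mathcal H_k=\begin{pmatrix}-\varsigma_k&Z_k^\top\\Z_k&I\end{pmatrix},
\]
and $\mathcal H_2^{-1}$ is bounded w.h.p. The Schur complement of $\mathcal H_2$ is the matrix of Theorem \ref{t:sep}(b) with $T=T(z)$. The block inversion formula expresses $G$ through the inverse of this complement and bounded functions of $X_2$.

We have $1-E_+(z)\asymp\kappa$. So, given $X_2$, we may replace $\mathcal H_1$ by $\diag(-R_1,I-c_1\beta_1g_1\Sigma_1)$ at a cost $O_\prec(\Psi)$. Here $R_1$ and $g_1$ are evaluated at the root $\hat s<\hat s_*$ of $\hat\Lambda(\hat s)=z$. Since $|\hat s-s|\prec n^{-1}\kappa^{-1/2}\le\Psi$ and $z/R_1=w_2(s)\ge\mathfrak e_2+c$, we may evaluate them at $s$ instead.

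Now take the Schur complement of the first block. It is the matrix of Theorem \ref{t:sep}(b) for $k=2$ and $T^{-1}=(w_2(s)-\varsigma_2)I$, with $1-E_+\gtrsim1$. As $w_2=1/g_2+R_2$, that theorem replaces $\mathcal H_2$ by $\diag(-R_2,I-c_2\beta_2g_2\Sigma_2)$ at a cost $O_\prec(n^{-1/2})$. The resulting matrix is $\Pi^{-1}$.
\end{proof}

\section{Kernel expansion and proof of Proposition \ref{p:red}}\label{a:red}

We drop the index $k$, and write $f',f'',f'''$ for derivatives at $2$. Let $P=X^\top X-I-\diag\psi$ be the off-diagonal part of $X^\top X$. Let $\bar\sigma=\int\sigma^2\pi(d\sigma)$. The standard moment bounds for sums of independent variables give
\[
\psi(i),\ P_{ij}\prec n^{-1/2},\qquad\one^\top\psi,\ (P\one)_i\prec1 .
\]
Also $\|\psi\|+\|P\|\le C$ w.h.p.

\subsection{Hadamard powers}
For $i\ne j$ let $q_l=\sum_\mu(X_{\mu i}X_{\mu j})^l$. Then $q_2=\bar\sigma/p+O_\prec(n^{-3/2})$ and $q_3\prec n^{-2}$. Newton's identities give
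\begin{equation}\label{newton}
S^{(2)}_{ij}=P_{ij}^2-q_2,\qquad S^{(3)}_{ij}=P_{ij}^3-3q_2P_{ij}+2q_3 .
\end{equation}
Thus $S^{(d)}_{ij}\prec n^{-d/2}$. We claim that
\begin{equation}\label{Sd}
\|S^{(d)}\|\prec n^{-(d-1)/2},\qquad d=2,3.
\end{equation}

Indeed, $S^{(d)}$ is the off-diagonal part of $Y^\top Y$, where $Y$ has the independent columns
\[
y_i=\Big(\sqrt{d!}\,\prod_lX_{\mu_li}\Big)_{\mu_1<\dots<\mu_d}.
\]
They satisfy $\|y_i\|\prec1$ and $\E y_iy_i^\top\le Cn^{-d}I$. The entrywise bound gives $\|Y\|\prec1$.

Fix $\mathcal I\subset\{1,\dots,n\}$ and condition on the columns outside $\mathcal I$. The vectors $Y_{\mathcal I^c}^\top y_i$ for $i\in\mathcal I$ are independent. Their squared lengths are $O_\prec(n^{1-d})$, and their second moment matrices are $O_\prec(n^{-d})$. After truncation, the matrix Chernoff bound \cite{Tr} gives $\|Y_{\mathcal I^c}^\top Y_{\mathcal I}\|^2\prec n^{1-d}$. The matrix $S^{(d)}$ is four times the average of these blocks over all $\mathcal I$. Taking moments proves \eqref{Sd}, and with it the norm bound for admissible matrices.

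Write $\equiv$ for equality up to an admissible matrix. We have $X^{\circ2}=p^{-1}\Sigma\one\one^\top+X'$, where $X'$ has independent centered entries of order $1/n$. Hence $\|X'\|\prec n^{-1/2}$. Up to a diagonal matrix of type (N1), $P^{\circ2}$ equals $S^{(2)}+(X^{\circ2})^\top X^{\circ2}$. In the expansion of the last product, the cross terms are of type (N2) and $X'^\top X'$ is of type (N1). With \eqref{newton} and \eqref{Sd} this gives
\begin{equation}\label{had}
P^{\circ2}\equiv\bar\sigma p^{-1}\one\one^\top,\qquad\|P^{\circ3}\|\prec n^{-1}.
\end{equation}

\subsection{The affinity matrix}
Put $t=\psi\one^\top+\one\psi^\top-2P$, so that $\|x_i-x_j\|^2=2+t_{ij}$ for $i\ne j$. Taylor's formula gives
\[
W=\one\one^\top+f't+\tfrac12f''t^{\circ2}+\tfrac16f'''t^{\circ3}+(f(0)-1)I-2f'\diag\psi+O_\prec(n^{-1}).
\]
The matrix $t^{\circ3}$ is admissible, as its terms show:
\begin{itemize}
\item $\psi^{\circ3}\one^\top$, $\psi^{\circ2}\psi^\top$ and their transposes are of type (N2);
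\item the terms linear or cubic in $P$ are of type (N1);
\item $(\diag\psi)P^{\circ2}=\bar\sigma p^{-1}\psi\one^\top+O_\prec(n^{-1})$ by \eqref{had}, and likewise for its transpose.
\end{itemize}
The matrix $(\diag\psi)P$ is also admissible. Therefore
\[
t^{\circ2}\equiv\psi^{\circ2}\one^\top+\one(\psi^{\circ2})^\top+2\psi\psi^\top+4\bar\sigma p^{-1}\one\one^\top .
\]
Set $v_0=f'\psi+\frac12f''\psi^{\circ2}$ and $h=(1+f''\bar\sigma/p)\one+v_0$. Since $v_0v_0^\top\equiv f'^2\psi\psi^\top$, we arrive at
\begin{equation}\label{W}
W=hh^\top+V,\qquad V\equiv K+\theta\psi\psi^\top .
\end{equation}

\subsection{Normalization}
Summing the Taylor expansion over a row gives $D_{ii}=n(1+f'\psi(i))+O_\prec(1)$. Hence $nD^{-1}=I-f'\diag\psi+O_\prec(n^{-1})$, and so $nD^{-1}V\equiv V$. From $D\one=(h^\top\one)h+V\one$ we get
\[
nD^{-1}h=\gamma\one+v,\qquad\gamma=\frac n{h^\top\one}\asymp1,\qquad v=-\frac{nD^{-1}V\one}{h^\top\one},\qquad\|v\|\prec n^{-1/2}.
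\]
Thus $nA=\gamma\one h^\top+vh^\top+nD^{-1}V$. Here $vh^\top$ is a multiple of $v\one^\top$ plus the admissible matrix $vv_0^\top$.

Since $Ae=e$, in the decomposition $\mathbb Re\oplus e^\perp$ we have
\[
A_k=\begin{pmatrix}1&\mathbf a_k^\top\\0&B_k\end{pmatrix},\qquad\|\mathbf a_k\|\prec n^{-1/2}.
\]
By the above, $nB_k$ is the compression of $K_k+\theta_k\psi_k\psi_k^\top$ plus a $k$-admissible matrix. For AD the proposition follows with $M_k=nB_k$.

For NCCA,
\[
A_1A_2^\top=\begin{pmatrix}1+\mathbf a_1^\top\mathbf a_2&\mathbf a_1^\top B_2^\top\\B_1\mathbf a_2&B_1B_2^\top\end{pmatrix}=\begin{pmatrix}1&0\\0&0\end{pmatrix}+O_\prec(n^{-1}).
\]
It has a simple real eigenvalue $\lambda=1+O_\prec(n^{-1})$. The eigenvector is $(1,\mathbf v)$, where $\mathbf v=(\lambda-B_1B_2^\top)^{-1}B_1\mathbf a_2\prec n^{-3/2}$. Conjugating by $\left(\begin{smallmatrix}1&0\\\mathbf v&I\end{smallmatrix}\right)$ shows that the other eigenvalues are those of $(B_1-\mathbf v\mathbf a_1^\top)B_2^\top$. Take $M_1=nB_1-n\mathbf v\mathbf a_1^\top$ and $M_2=nB_2^\top$. The correction in $M_1$ is of type (N1), and transposes of admissible matrices are admissible. \qed

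\section{Moment estimates and proof of Proposition \ref{p:key}}\label{a:key}

It is enough to treat fixed $\kappa,\kappa'$. The simultaneous statement then follows from a polynomially fine net. We add $in^{-10}$ to $\zeta$ and $\zeta'$, which w.h.p.\ changes all quantities negligibly. Then \eqref{cG} and \eqref{G} give the deterministic bound $\|G\|\le Cn^{10}(1+\|\mathcal Z\|)^2$. So bounds in the sense of $\prec$ pass to expectations. Write $G_{vv'}=\langle v,Gv'\rangle$, and let $G'$ and $\Psi'$ refer to $\zeta'$.

\subsection{A cumulant expansion}
Label the entries of $\Xi_1,\Xi_2$ by $\alpha=(k,\mu,b)$, and let $\partial_\alpha=\partial/\partial\xi_\alpha$. With $\mu$ and $b$ denoting the feature and sample coordinates of sensor $k$, and $\sigma_\mu=\Sigma_k(\mu,\mu)$,
\begin{equation}\label{der}
\partial_\alpha G_{vv'}=-(\beta_k\sigma_\mu/p_k)^{1/2}\,(G_{v\mu}G_{bv'}+G_{vb}G_{\mu v'}).
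\end{equation}

\begin{lemma}\label{l:cum}
Let $\Phi$ be a product of boundedly many entries of $G$, $G'$ and their conjugates, taken between deterministic bounded vectors. Let $h_1,\dots,h_N$ be fixed polynomials. For any labels $\alpha_1,\dots,\alpha_N$ and any fixed $j_0$,
\[
\E\Big[\Phi\prod_lh_l(\xi_{\alpha_l})\Big]=\sum_{\mathfrak P}\ \sum_{\sum j_B\le j_0}\ \prod_{B\in\mathfrak P}\mathfrak c_B(j_B)\ \E\Big[\prod_{B\in\mathfrak P}\partial_{\alpha_B}^{j_B}\Phi\Big]+O_\prec(n^{-(j_0+1)/2}).
\]
Here $\mathfrak P$ runs over the partitions of $\{1,\dots,N\}$ such that $\alpha_l$ takes a single value $\alpha_B$ on each block $B$. The number $j!\,\mathfrak c_B(j)$ is the joint cumulant of the variables $h_l(\xi_{\alpha_B})$, $l\in B$, and of $j$ copies of $\xi_{\alpha_B}$. Different blocks may have the same label.
\end{lemma}

\begin{proof}
For $\Phi=\exp(\sum t_\alpha\xi_\alpha)$, the untruncated identity is the moment-cumulant formula under the exponentially tilted law, read as a formal power series in $t$. So it holds for polynomial $\Phi$.

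In general, Taylor expand $\Phi$ to order $j_0$ in the variables $\xi_{\alpha_l}$. By Lemma \ref{l:ll} the entries of $G$ are $O_\prec(1)$. By Woodbury's identity this remains true when boundedly many entries of $\mathcal Z$ are changed by $O_\prec(n^{-1/2})$. By \eqref{der}, the Taylor remainder and its derivatives of order at most $j_0$ are therefore $O_\prec(n^{-(j_0+1)/2})$.
\end{proof}

We take $j_0$ so large that the error is negligible after all index sums below.

\subsection{Four estimates}
Call a deterministic vector $v$ \emph{flat} if $\|v\|_\infty\le Cn^{-1/2}$. Then $\Pi v$ is flat too. So Lemma \ref{l:ll} gives
\begin{equation}\label{leg}
G_{v\mathsf x}\prec\Psi\qquad\text{for every coordinate }\mathsf x .
\end{equation}
Let $\iota_1,\iota_2$ be the embeddings of $\mathbb R^n$ into the two sample blocks. Let $\mathbf w_k$ be the flat feature vector with entries $(\sigma_\mu/p_k)^{1/2}$. Then
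\begin{equation}\label{psi}
\psi_k=\mathfrak s_kX_k^\top\mathbf w_k+\psi_k^\perp,\qquad\psi_k^\perp(b)=\sum_\mu\frac{\sigma_\mu}{p_k}\big(\xi_{k\mu b}^2-1-\mathfrak s_k\xi_{k\mu b}\big).
\end{equation}
The polynomial in the last sum is orthogonal to $1$ and to $\xi_k$.

\begin{lemma}\label{l:mom}
Let $v,v'$ be flat vectors supported on sample coordinates, and let $v''$ be any flat vector. For $k,l,l'\in\{1,2\}$,
\begin{align}
\langle v,G\iota_kS_k^{(2)}\iota_k^\top G'v'\rangle&\prec\Psi\Psi',\label{m1}\\
\langle v,G\iota_l(\diag\psi_k)\iota_{l'}^\top G'v'\rangle&\prec\Psi\Psi',\label{m2}\\
\langle v'',G\iota_k\psi_k^\perp\rangle&\prec\Psi,\label{m3}\\
\langle\iota_k\psi_k^\perp,G\iota_l\psi_l^\perp\rangle-\delta_{kl}\,g_k\E\|\psi_k^\perp\|^2&\prec\Psi.\label{m4}
\end{align}
\end{lemma}

\begin{proof}
We bound the $2q$-th absolute moment for each fixed $q$, using Lemma \ref{l:cum}. By \eqref{der}, differentiation turns an entry $G_{v\mathsf x}$ into a sum of chains of entries. Each chain starts with an entry between $v$ and a coordinate, and all its entries are $O_\prec(1)$. So by \eqref{leg}, every occurrence of a flat vector keeps its factor $\Psi$ or $\Psi'$. For \eqref{m1}--\eqref{m3} it remains to show that the coefficients have a bounded sum.

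\emph{Proof of \eqref{m1}.} The quantity equals
\[
\sum_{a\ne b}\sum_{\mu\ne\nu}X_{\mu a}X_{\mu b}X_{\nu a}X_{\nu b}\,G_{va}G'_{bv'} .
\]
Its moment contains $8q$ entries of $X$. A block $B$ contributes $O(n^{-(|B|+j_B)/2})$, and it vanishes if $|B|=1$ and $j_B=0$. So each block contributes $O(n^{-1})$.

A partition forces some summation indices to be equal. Form the multigraph whose vertices are the resulting classes of indices and whose edges are the blocks. Every index occurs in two entries, such as $X_{\mu a}$ and $X_{\nu a}$. These lie in different blocks, because $\mu\ne\nu$ and $a\ne b$. Hence every vertex has degree at least two, and there are no more vertices than edges. Each vertex contributes a factor $O(n)$, so the sum is bounded.

\emph{Proof of \eqref{m2} and \eqref{m3}.} Here $\psi_k(b)=\sum_\mu\sigma_\mu p_k^{-1}(\xi_{k\mu b}^2-1)$. Each block has its own two summation indices $(\mu_B,b_B)$ and a coefficient $O(n^{-|B|-j_B/2})$. Its total weight is $O(n^{2-|B|-j_B/2})$. This is bounded unless $|B|=1$ and $j_B\le1$.

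The case $|B|=1$, $j_B=0$ vanishes. For $\psi_k^\perp$ the case $|B|=1$, $j_B=1$ vanishes too, which proves \eqref{m3}.

For \eqref{m2}, in the latter case we carry out the sum over $\mu_B$, which is unconstrained. By \eqref{der}, the operator $\sum_\mu\sigma_\mu p_k^{-1}\partial_{k\mu b}$ acts as $p_k^{-1}$ times a derivative of the same form. In it the coordinate $\mu$ is replaced by the bounded feature vector $\tilde{\mathbf w}=\sqrt{\beta_k}\,\Sigma_k\mathbf w_k$. The factor $p_k^{-1}$ pays for the sum over $b_B$. Also $G_{v\tilde{\mathbf w}}\prec\Psi$, because $\Pi$ does not couple sample and feature coordinates. This proves \eqref{m2}.

\emph{Proof of \eqref{m4}.} Write the form as $\sum_{a,b}\psi_k^\perp(a)G_{(k,a)(l,b)}\psi_l^\perp(b)$. By Lemma \ref{l:ll} and concentration of sums of independent variables, the terms with $a=b$ give $\delta_{kl}g_k\E\|\psi_k^\perp\|^2+O_\prec(\Psi)$.

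Consider the $2q$-th moment of the sum over $a\ne b$. As above, a block has total weight $O(n^{-(|B|-2)_+})$. Join two blocks if they have the same value of $\mu_B$ or of $b_B$, and call the connected components \emph{clusters}. A cluster of $N$ blocks imposes $N-1$ independent equalities, which cost $n^{-(N-1)}$. An entry of $G$ between coordinates of different clusters is $O_\prec(\Psi)$, because the corresponding entry of $\Pi$ vanishes.

Take one of the $2q$ factors $G_{(k,a)(l,b)}$. If its two ends lie in different clusters, every chain obtained from it contains an entry between different clusters. It then contributes $\Psi$.

Otherwise both ends lie in one cluster. They lie in different blocks, since $a\ne b$, so this cluster has $N\ge2$. It contains both ends of at most $\frac12\sum_B|B|$ factors, where the sum runs over its blocks. Its weight is at most a constant times
\[
n^{-(N-1)-\sum_B(|B|-2)_+}\le n^{-\sum_B(1/2+(|B|-2)_+)}\le n^{-\frac14\sum_B|B|}\lesssim\Psi^{\frac12\sum_B|B|}.
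\]
So each of the $2q$ factors is accounted for by a factor $\Psi$. This proves \eqref{m4}.
\end{proof}

\subsection{Proof of Proposition \ref{p:key}}
Insert \eqref{psi} into $\Gamma_n$. By \eqref{G}, the terms that contain only $e$ and $X_k^\top\mathbf w_k$ are given by Lemma \ref{l:ll}. In particular,
\[
\big\langle\iota_kX_k^\top\mathbf w_k,\cG\iota_lX_l^\top\mathbf w_l\big\rangle=\delta_{kl}\,c_kg_k\int\frac{\sigma^2\pi_k(d\sigma)}{1-c_k\beta_kg_k\sigma}+O_\prec(\Psi).
\]
The terms with one factor $\psi^\perp$ are $O_\prec(\Psi)$ by \eqref{m3}. Those with two are given by \eqref{m4}, where
\[
\E\|\psi_k^\perp\|^2=c_k(\mathfrak q_k-1-\mathfrak s_k^2)\int\sigma^2\pi_k(d\sigma).
\]
Comparing with \eqref{chi} proves the first bound in \eqref{key1}.

Take a flat orthonormal basis of $\mathbb R^{2n}$, for example the discrete cosine basis. By Lemma \ref{l:ll} and \eqref{m3}, all coordinates of $\cG\iota_k\psi_k$ and of $(\cG-\Pi_0\otimes I)\iota_ke$ in this basis are $O_\prec(\Psi)$. Hence $\|\cG U\|\prec1+n^{1/2}\Psi\lesssim\kappa^{-1/4}$, which is the second bound.

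For \eqref{key2} we treat the four admissible types in turn. We use $\|\cG(\zeta)\|\lesssim\kappa^{-1}$ and $n^{-1/2}\kappa^{-1}\le\kappa^{-1/4}$. These two facts settle (N1), and together with \eqref{key1} they settle (N2).

For $S_k^{(2)}$ and $\diag\psi_k$, use \eqref{m1} and \eqref{m2} in the flat basis. They bound the Hilbert--Schmidt norm by $O_\prec(n\Psi\Psi')=O_\prec((\kappa\kappa')^{-1/4})$.

Finally, the equation $(\zeta'J-\cK)\cG(\zeta')=I$ gives $K_k\iota_k^\top\cG(\zeta')=\zeta'\iota_{3-k}^\top\cG(\zeta')-\iota_k^\top$. Therefore
\[
\cG(\zeta)\iota_k(\diag\psi_k)K_k\iota_k^\top\cG(\zeta')=\zeta'\,\cG(\zeta)\iota_k(\diag\psi_k)\iota_{3-k}^\top\cG(\zeta')+O_\prec(n^{-1/2}\kappa^{-1}).
\]
The first term on the right is covered by \eqref{m2}, and the second is $O_\prec(\kappa^{-1/4})$. The matrix $K_k\diag\psi_k$ is handled by transposition. \qed

\end{document}
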